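\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cat}[1]{\textbf{\textup{#1}}}
\newcommand{\Gcat}[1]{G\textup{-}\cat{#1}}
\newcommand{\C}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\BB}{\mathbb B}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bT}{\mathbf T}
\newcommand{\A}{\mathsf A}
\newcommand{\Kgl}{\mathbf K_{G\textup{-gl}}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\colim}{\operatorname{colim}}
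\newcommand{\id}{\mathrm{id}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}
\title{$G$-Global Algebraic $K$-Theory of Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz proved that symmetric monoidal categories with an action of a discrete group $G$ model connective $G$-global stable homotopy theory. We show that symmetric monoidal \emph{groupoids} already do so, as do parsummable groupoids. The same follows for global and equivariant algebraic $K$-theory.

The proof rests on a symmetric monoidal Kan--Thurston construction that is compatible with homotopy fixed points. It also applies to many infinite groups: for classes of finitely generated groups closed under finitely generated subgroups, the infinite cyclic group is the only obstruction to replacing categories by groupoids.
\end{abstract}
\maketitle

\section*{Introduction}
\emph{Algebraic $K$-theory} assigns a connective spectrum to every small symmetric monoidal category \cite{segal}, and Thomason \cite{thomason} showed that this exhibits connective stable homotopy theory as a localization; see also Mandell \cite{mandell}. The construction has an equivariant refinement due to Shimakawa \cite{shimakawa} and a global one due to Schwede \cite{schwede}.

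\emph{$G$-global algebraic $K$-theory}, introduced by Lenz \cite{lenz}, generalizes both. For a symmetric monoidal category $\C$ with an action of a discrete group $G$, it assembles the $K$-theory spectra of the categorical homotopy fixed points $\C^{h\phi}$, for all homomorphisms $\phi\colon H\to G$ from finite groups, into one $G$-global spectrum. The main theorem of \cite{lenz} says that this functor is a quasi-localization onto the connective $G$-global spectra, and that the same holds for parsummable categories. A version for symmetric monoidal Mackey functors was later given by Calle, Chan, and P\'eroux \cite{ccp}.

\subsection*{A Thomason Theorem for groupoids}
The inputs of classical $K$-theory, such as finite sets or projective modules with their isomorphisms, are groupoids. The results above allow arbitrary categories, whose non-invertible morphisms can encode any homotopy type. Equivariantly, the difference is even larger. The nerve of a general $G$-category does not determine the homotopy types of the categories $\C^{h\phi}$, whereas for a groupoid all of them are determined by a single $1$-type with $G$-action. Our main result says that this restriction disappears after group completion.

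\begin{introthm}\label{thm:A}
Let $G$ be any discrete group. Then $G$-global algebraic $K$-theory restricts to quasi-localizations
\[
\Gcat{SymMonGpd}\to(\Gcat{Spectra}^{\ge0}_{G\textup{-global}})^\infty\gets\Gcat{ParSumGpd}
\]
from the categories of small symmetric monoidal groupoids and of parsummable groupoids with $G$-action. In particular, every connective $G$-global spectrum is the $K$-theory of a symmetric monoidal groupoid with $G$-action.
\end{introthm}

For $G=1$, every connective global spectrum (for finite groups) thus arises from the representation groupoids $\Fun(BH,\C)$ of one symmetric monoidal groupoid $\C$. We also obtain the equivariant statement:

\begin{introthm}\label{thm:B}
If $G$ is finite, then Shimakawa's equivariant algebraic $K$-theory is a quasi-localization from $\Gcat{SymMonGpd}$ to the quasi-category of connective genuine $G$-spectra.
\end{introthm}

Unlike the theorems of Mandell and Lenz, these results have no analogue before group completion, not even up to homology. Indeed, a connected symmetric monoidal groupoid has abelian fundamental group, so it cannot have the homology of $K(\ZZ,2)$.

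The non-equivariant realization statement appears as Theorem~5.3 of a preprint of Fuentes-Keuthan \cite{fk}. The groupoids used there have very special $\Gamma$-spaces, which forces their $K$-theory to be concentrated in degrees $0$ and $1$, so we do not rely on that argument. We know of no earlier equivariant or global version.

\subsection*{Beyond finite groups}
Our construction does not depend on the group. Call a group \emph{hereditarily FA} if it is finitely generated and all its finite index subgroups have Serre's fixed point property FA for actions on trees. Examples are the finite groups, all finitely generated torsion groups \cite[I.6.3]{serre}, and the discrete groups with property (T).

\begin{introthm}\label{thm:C}
For every small permutative category $\C$ there is a natural zig-zag
\[
\C\xleftarrow{\ \epsilon\ }\cT\C\xrightarrow{\ \gamma\ }\cG\C
\]
of strict symmetric monoidal functors in which $\cG\C$ is a groupoid. Whenever a hereditarily FA group $H$ acts on $\C$, both $\epsilon^{hH}$ and $\gamma^{hH}$ induce equivalences on $K$-theory. If $\C$ is a groupoid, then $\epsilon$ factors naturally through $\gamma$.
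\end{introthm}

For a class $\cF$ of groups, call a map $f$ of permutative $G$-categories an \emph{$\cF$-equivalence} if $K(f^{h\phi})$ is an equivalence for all $\phi\colon H\to G$ with $H\in\cF$. Theorem~\ref{thm:C} is optimal in the following sense:

\begin{introthm}\label{thm:D}
Let $\cF$ be a class of finitely generated groups closed under isomorphisms and finitely generated subgroups, and let $G$ be any group. The following are equivalent:
\begin{enumerate}
\item $\cF$ does not contain $\ZZ$.
\item The inclusion $\Gcat{PermGpd}\hookrightarrow\Gcat{PermCat}$ induces an equivalence of the quasi-localizations at the $\cF$-equivalences.
\item Every permutative $G$-category is connected to a groupoid by a zig-zag of $\cF$-equivalences.
\end{enumerate}
\end{introthm}

\subsection*{Method}
Kan and Thurston \cite{kt} showed that every connected space has the homology of a group. Leary \cite{leary} carried out the proof of Baumslag--Dyer--Heller \cite{bdh} and Maunder \cite{maunder} with nonpositively curved cube complexes, and he used the curvature to obtain an equivariant version. We take both the inductive step and this use of curvature from these papers.

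What we add is compatibility with a commutative sum. We give all cells supports in an auxiliary set and require the sum of disjointly supported cells to be their product. Nonpositive curvature survives this, and an Eilenberg swindle removes the auxiliary set from $K$-theory. Theorems~\ref{thm:A} and~\ref{thm:B} follow by combining this with Lenz's theorem.

\subsection*{Outline}
Section~\ref{sec:K} collects what we need about $K$-theory. Section~\ref{sec:cubes} contains the geometry, and Section~\ref{sec:KT} turns it into a symmetric monoidal Kan--Thurston Theorem. We prove Theorems~\ref{thm:A}--\ref{thm:D} in Section~\ref{sec:main}.

\subsection*{Conventions}
We write $\omega=\{0,1,\dots\}$, and $EI$ for the groupoid with object set $I$ and a unique morphism between any two objects. For $\phi\colon H\to G$ and a $G$-category $\C$ we set $\C^{h\phi}=(\phi^*\C)^{hH}=\Fun(EH,\phi^*\C)^H$. Morphisms in $\cat{PermCat}$ are strict symmetric monoidal functors, and those in $\cat{SymMonCat}$ are strong ones. Replacing $\cat{Cat}$ by $\cat{Gpd}$ in such a name indicates the full subcategory of groupoids.

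Homotopical notions are applied to categories through the nerve. A space is \emph{acyclic} if it has the integral homology of a point. By Quillen's Theorem~A \cite{quillen}, a functor whose comma categories are weakly contractible is a weak equivalence. Likewise, a functor with acyclic comma categories is a homology isomorphism, since its source is their homotopy colimit. We write $\Pi\C$ for the localization of $\C$ at all morphisms; $\Pi$ preserves finite products.

\section{A reminder on $G$-global algebraic $K$-theory}\label{sec:K}
Let $\cM$ be the monoid of injections $\omega\to\omega$. An action of $E\cM$ on a category $\C$ consists of functors $u_*$ and natural isomorphisms $[v,u]\colon u_*\Rightarrow v_*$ for $u,v\in\cM$. A \emph{parsummable category} \cite{schwede} is a small $E\cM$-category whose objects have finite support, together with an equivariant, strictly associative, commutative, and unital sum. The sum is defined on the full subcategory $\C\boxtimes\C\subset\C\times\C$ of disjointly supported pairs.

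For finite $H$, a countable $H$-set is a \emph{complete universe} if all countable $H$-sets embed into it. A finite subgroup $H\subset\cM$ is \emph{universal} if it makes $\omega$ a complete universe. Given such an $H$, a homomorphism $\phi\colon H\to G$, and a parsummable category $\C$ with $G$-action, we write $\C^\phi$ for the fixed points of the graph of $\phi$. They underlie a special $\Gamma$-space $n^+\mapsto(\C^{\boxtimes n})^\phi$.

We write $K$ for the spectrum associated to a special $\Gamma$-space or a symmetric monoidal category; we do not discard non-invertible morphisms. The $G$-global and equivariant refinements $\Kgl$ and $\mathbf K_G$ are defined in \cite[Section~4.1]{lenz}.

\begin{thm}[Lenz]\label{thm:lenz}
Let $G$ be a discrete group.
\begin{enumerate}
\item $\Kgl$ is a quasi-localization from each of $\Gcat{PermCat}$ and $\Gcat{ParSumCat}$ to the quasi-category of connective $G$-global spectra.
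\item If $G$ is finite, then $\mathbf K_G$ is equivalent to the underlying $G$-spectrum of $\Kgl$, and it is a quasi-localization from $\Gcat{PermCat}$ to the quasi-category of connective $G$-spectra.
\item The inclusion $\Gcat{PermCat}\hookrightarrow\Gcat{SymMonCat}$ has an inverse up to natural zig-zags of underlying equivalences of categories.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Theorems~4.3.1, 4.3.6, 4.1.40, 4.3.9, and Lemma~4.1.30]{lenz}.
\end{proof}

As in \cite{lenz}, we use (3) to extend both functors to $\Gcat{SymMonCat}$. We will recognize equivalences by means of the next two lemmas.

\begin{lemma}\label{lem:detect}
Let $f$ be a map in $\Gcat{PermCat}$ such that $K(f^{h\phi})$ is an equivalence for all $\phi\colon H\to G$ with $H$ finite, or a map in $\Gcat{ParSumCat}$ such that $K(f^\phi)$ is an equivalence for all $\phi\colon H\to G$ with $H\subset\cM$ universal. Then $\Kgl(f)$ is a $G$-global weak equivalence.
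\end{lemma}
\begin{proof}
By definition, we have to show that each $\phi^*\Kgl(f)$ is an equivalence of $H$-spectra. The $H$-spectrum $\phi^*\Kgl(\C)$ is naturally equivalent to the delooping of a special $\Gamma$-$H$-space $Z$. In the permutative case, $Z=\Fun(EH,\Gamma(\phi^*\C))$ by \cite[4.1.33, 4.1.38, and 4.1.40]{lenz}. In the parsummable case we may take $H$ to be universal, and then $Z(n^+)=\C^{\boxtimes n}$ with $H$ acting through the graph of $\phi$, by \cite[4.1.16 and 4.1.41]{lenz}.

The delooping is connective, and for $H'\subset H$ the $H'$-fixed points of its infinite loop space are naturally a group completion of $Z^{H'}$, see \cite{shimakawa,mmo}. So the hypothesis for the restrictions $\phi|_{H'}$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:ideal}
Let $(\pi,e)\colon Z\to B\times N$ be a map of special $\Gamma$-spaces with $K(B)\simeq0$. Suppose there is a non-empty ideal $J\subset\pi_0B$ such that, over each component in $J$, the map from the homotopy fibre of $\pi$ to $N$ is a homology isomorphism. Then $K(e)$ is an equivalence.
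\end{lemma}
\begin{proof}
By the Serre spectral sequence, $(\pi,e)$ is a homology isomorphism over $J$. Choose $z\in\pi_0Z$ over $J$. As $J$ is an ideal, $z$ annihilates the kernel and cokernel of the ring homomorphism $H_*(Z)\to H_*(B\times N)$. This map therefore becomes an isomorphism after inverting $\pi_0Z$. Doing so also inverts every $y\in\pi_0(B\times N)$, because $zy$ lies in the image of $\pi_0Z$. By the Group Completion Theorem \cite{ms}, $K(Z)\to K(B)\times K(N)\simeq K(N)$ is a homology isomorphism on infinite loop spaces, hence an equivalence.
\end{proof}

\section{Nonpositively curved complexes with products}\label{sec:cubes}
In this section we construct nonpositively curved complexes in which prescribed cells are products, while controlling the homology of all fixed point sets.

\subsection{A reminder on cube complexes}
A \emph{cube complex} is a poset $Y$ in which each $Y_{\le c}$ is isomorphic to the poset of non-empty faces of a finite-dimensional cube. Its nerve is the barycentric subdivision of the corresponding union of Euclidean cubes. \emph{Subcomplexes} are down-closed subsets, and a map is \emph{combinatorial} if it restricts to isomorphisms between principal down-sets. We regard $[0,4]$ as a cube complex with four edges.

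Two edges at a vertex $v$ are \emph{adjacent} if they are distinct and lie in a common square. We call $Y$ \emph{nonpositively curved} (NPC) if every finite set of pairwise adjacent edges at any vertex $v$ is the set of edges at $v$ of exactly one cube containing $v$. Equivalently, all vertex links are flag simplicial complexes.

A \emph{local isometry} is a combinatorial map of NPC complexes which, at each vertex, is injective on edges and reflects adjacency. A subcomplex is \emph{locally convex} if its inclusion is a local isometry. Local isometries are closed under composition and finite products.

A \emph{colouring} is a function on the edges of $Y$ such that in each square opposite edges have the same colour and adjacent edges have different colours. Colourings pull back along combinatorial maps.

\begin{lemma}\label{lem:glue}
Let $L\subset M$ be locally convex, and let $g\colon L\to V$ be a local isometry that is injective on $L\cap M_{\le c}$ for every $c\in M$. Then $V\cup_LM$ is NPC and contains $V$ as a locally convex subcomplex.

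At a vertex $y\in V$, the edges outside $V$ correspond to the pairs $(z,e)$, where $z\in g^{-1}(y)$ and $e\notin L$ is an edge of $M$ at $z$. Such an edge is adjacent precisely to the images of the edges at $z$ that are adjacent to $e$.
\end{lemma}
\begin{proof}
The cubes of the pushout are those of $V$ and of $M\smallsetminus L$, and the injectivity assumption makes it a cube complex. Links of vertices in $M\smallsetminus L$ do not change. The link of $y$ is obtained from its link in $V$ by attaching, for each $z\in g^{-1}(y)$, the link of $z$ in $M$ along the link of $z$ in $L$. The latter is a full subcomplex on both sides. Hence the result is simplicial, no new adjacencies arise within any of the pieces, and every clique lies in one piece. All claims follow.
\end{proof}

The next complex is a cubical model of the infinite grope.

\begin{lemma}\label{lem:A}
There are an acyclic NPC complex $\A$ with a colouring, a vertex $*\in\A$, and a local isometry $a\colon[0,4]\to\A$ with $a^{-1}(*)=\{0,4\}$.
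\end{lemma}
\begin{proof}
Let $C$ be the cycle with four edges, and let $R$ be $C\times C$ with one open square removed. Then $R$ is NPC. Its boundary and its two coordinate circles are locally convex copies of $C$. The coordinate circles form a basis of $H_1(R)$, the boundary is null-homologous, and $H_2(R)=0$.

Let $\A_0=C$, regarded as one distinguished circle. Obtain $\A_{n+1}$ from $\A_n$ by attaching a copy of $R$ along its boundary to each distinguished circle. The new distinguished circles are the coordinate circles of these copies. By Lemma~\ref{lem:glue}, applied to one copy at a time and in both directions, $\A_{n+1}$ is NPC and contains $\A_n$ and the new copies as locally convex subcomplexes.

By induction and Mayer--Vietoris, $H_2(\A_n)=0$, the distinguished circles form a basis of $H_1(\A_n)$, and $H_1(\A_n)\to H_1(\A_{n+1})$ is zero. So $\A=\bigcup_n\A_n$ is acyclic. We let $a$ run once around $\A_0$.

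Finally, colour the edges of $C$ alternately, and those of $R$ by their direction and their colour in $C$. This uses four colours, and the boundary and each coordinate circle alternate between two of them. Permuting the four colours on each new copy of $R$ to match the circle it is attached to gives a colouring of $\A$.
\end{proof}

We recall some facts about a simply connected NPC complex $Y$, with no assumption on its dimension.
\begin{enumerate}
\item[(a)] $Y$ is CAT(0), and every finite subcomplex lies in a finite convex one \cite[Appendices~B and~C]{leary}.
\item[(b)] Each hyperplane separates $Y$ into two components. The edge-path distance between two vertices is the number of hyperplanes separating them \cite{sageev}.
\item[(c)] A group acting on $Y$ with an orbit that is bounded in the edge-path metric leaves some cube invariant \cite{gerasimov}; see also \cite{cornulier}.
\end{enumerate}

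\begin{prop}\label{prop:fixed}
Let $H$ act on an NPC complex $Y$. Assume that $H$ has a finitely generated subgroup $H_0$ of finite index that has property FA and preserves a colouring of $Y$. Then $Y^H\to(\Pi Y)^H$ and $Y^H\to(\Pi Y)^{hH}$ are weak equivalences.
\end{prop}
\begin{proof}
An object of $(\Pi Y)^{hH}$ amounts to an object $y$ with isomorphisms $\alpha_h\colon h.y\to y$ satisfying the cocycle condition. The poset $\widetilde Y$ of pairs $(c\in Y,\ \xi\colon c\to y\text{ in }\Pi Y)$ is the universal cover of the component of $y$. The group $H$ acts on it by $h.(c,\xi)=(h.c,\alpha_h\circ h.\xi)$, and $\widetilde Y^H$ is the comma category of $Y^H\to(\Pi Y)^{hH}$ over the given object. We show that it is weakly contractible.

Lift the colouring to $\widetilde Y$, so that each hyperplane has a colour. Hyperplanes of the same colour $i$ are disjoint. By (b) they are the edges of an $H_0$-tree $Y_i$, whose vertices are the components of their complement. The distance between two vertices of $\widetilde Y$ is the sum of the distances of their images in the trees $Y_i$.

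Fix a vertex $v$ and edge paths from $v$ to its translates under a finite generating set of $H_0$. These paths involve finitely many colours, and no other colour contributes to the distance from $v$ to any $h.v$ with $h\in H_0$. By property FA, $H_0$ has bounded orbits in each $Y_i$. Hence $H_0.v$ is bounded, and so is $H.v$. By (c), $\widetilde Y^H$ is non-empty.

If $Y'\subset\widetilde Y$ is a finite convex subcomplex meeting $\widetilde Y^H$, then $Y'\cap\widetilde Y^H$ realizes to the intersection of $Y'$ with the metric fixed point set. This is convex, hence contractible. By (a), $\widetilde Y^H$ is a filtered union of such posets, so it is weakly contractible.

Thus $Y^H\to(\Pi Y)^{hH}$ is a weak equivalence. In particular, the fully faithful functor of groupoids $(\Pi Y)^H\to(\Pi Y)^{hH}$ is essentially surjective. The other claim follows by $2$-out-of-$3$.
\end{proof}

\subsection{Supported posets}
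\begin{defi}
A \emph{supported poset} over a set $S$ is a poset $P$ with finite principal down-sets, together with a monotone map $p\mapsto|p|$ to the non-empty subsets of $S$. A \emph{morphism} consists of a map $\theta\colon P\to P'$ restricting to isomorphisms $P_{\le p}\to P'_{\le\theta p}$ and an injection $S\to S'$ taking each $|p|$ onto $|\theta p|$.

Elements with disjoint supports are called \emph{orthogonal}. We write $F(P)$ for the set of finite sets $\sigma\subset P$ of pairwise orthogonal elements, and $|\sigma|=\bigcup_{p\in\sigma}|p|$. It carries two partial orders:
\begin{align*}
\sigma\le\tau&\quad\text{if every element of $\sigma$ is $\le$ some element of $\tau$,}\\
\sigma\preceq\tau&\quad\text{if $\sigma\le\tau$ and $|\sigma|=|\tau|$.}
\end{align*}
\end{defi}

\begin{thm}\label{thm:T}
There is a functor $T$ from supported posets to NPC complexes and combinatorial maps, with a natural monotone map $\kappa\colon T(P)\to(F(P),\preceq)$, such that:
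\begin{enumerate}
\item $T(\varnothing)$ is a point. For mutually orthogonal down-closed $D,D'\subset P$ there are natural, associative, commutative, and unital isomorphisms $T(D)\times T(D')\cong T(D\cup D')$ covering $(\sigma,\sigma')\mapsto\sigma\cup\sigma'$.
\item For every group $H$ acting on $P$, the map $\kappa^H$ has acyclic comma categories.
\item $T(P)$ has a colouring preserved by all automorphisms of $P$ that act trivially on $S$.
\end{enumerate}
\end{thm}

We will build $T$ together with an auxiliary complex $U$ indexed by $(F(P),\le)$. To treat both at once, let $\trianglelefteq$ denote either of the two orders. In both cases the down-set of $\sigma$ is the product of the down-sets of the singletons $\{q\}$ with $q\in\sigma$.

\begin{constr}\label{constr:system}
A \emph{system} $Z$ is given recursively by choosing for each $q\in P$ a cube complex $Z_q$ containing
\[
\partial Z_q=\colim_{\sigma\vartriangleleft\{q\}}Z_\sigma,\qquad\text{where } Z_\sigma=\textstyle\prod_{p\in\sigma}Z_p,
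\]
as a subcomplex. For $\sigma\trianglelefteq\tau$, the map $Z_\sigma\to Z_\tau$ is the product over $q\in\tau$ of the maps $Z_{\sigma\cap P_{\le q}}\to Z_q$. For down-closed $D\subset P$ we set $Z(D)=\colim_{\sigma\in(F(D),\trianglelefteq)}Z_\sigma$.

By the product decomposition of down-sets, $\colim_{\tau\vartriangleleft\sigma}Z_\tau\to Z_\sigma$ is the pushout product of the inclusions $\partial Z_q\subset Z_q$ for $q\in\sigma$. So it is the inclusion of the subcomplex $\partial Z_\sigma$ of cubes with at least one coordinate in $\partial Z_q$. Inductively, all these colimits are cube complexes obtained by attaching one $Z_\sigma$ at a time along $\partial Z_\sigma$. As sets,
\[
Z(D)=\coprod_{\sigma\in F(D)}\ \prod_{q\in\sigma}(Z_q\smallsetminus\partial Z_q).
\]
We call the index $\sigma$ the \emph{carrier} of a cube. Then $Z_\sigma$ is the subcomplex of cubes with carrier $\trianglelefteq\sigma$.

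For the order $\le$ we have $\partial Z_q=Z(P_{<q})$. For the order $\preceq$, it is the union of those components of $Z(P_{<q})$ whose carriers have support $|q|$.

If $D$ and $D'$ are mutually orthogonal, then $F(D\cup D')\cong F(D)\times F(D')$, whence
\begin{equation}\label{eq:product}
Z(D)\times Z(D')\cong Z(D\cup D').
\end{equation}
If $q\in D$ is maximal, we write $D^-=D\smallsetminus\{q\}$, and $D_q\subset D^-$ for the down-closed set of elements orthogonal to $q$. The carriers containing $q$ are the sets $\{q\}\cup\tau$ with $\tau\in F(D_q)$, so
\begin{equation}\label{eq:pushout}
Z(D)=Z(D^-)\cup_{\partial Z_q\times Z(D_q)}\big(Z_q\times Z(D_q)\big).
\end{equation}
\end{constr}

\begin{lemma}\label{lem:system}
Let $D\subset P$ be down-closed, and assume that for all $q\in D$ the complex $Z_q$ is NPC and $\partial Z_q$ is locally convex in it. Then $Z(D)$ is NPC, and $Z(D')$ is locally convex in it for every down-closed $D'\subset D$.
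\end{lemma}
\begin{proof}
Each instance of these conditions involves finitely many cubes, so we may assume that $D$ is finite and induct on its size. The case $D=\varnothing$ is trivial. Otherwise let $D'\subsetneq D$, and choose a maximal $q\in D$ outside $D'$.

By \eqref{eq:product}, $\partial Z_q\times Z(D_q)$ is a union of components of $Z(P_{<q}\cup D_q)$, so it is locally convex in $Z(D^-)$ by induction. It is locally convex in $Z_q\times Z(D_q)$ by assumption. Applying Lemma~\ref{lem:glue} to \eqref{eq:pushout}, $Z(D)$ is NPC and $Z(D^-)$ is locally convex in it. Finally, $Z(D')$ is locally convex in $Z(D^-)$ by induction.
\end{proof}

The following recursion is modelled on \cite{bdh,maunder,leary}.

\begin{constr}\label{constr:TU}
We define a system $T$ for $\preceq$, a system $U$ for $\le$, and compatible combinatorial maps $f\colon T_q\to U_q$. Suppose this has been done on $P_{<q}$. Put $L=\partial T_q$ and $V=\partial U_q$, so that we have an induced map $f\colon L\to V$. With $\A$ as in Lemma~\ref{lem:A}, we glue along $f$ to form
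\[
T_q=V\cup_{L\times\{4\}}\big(L\times[0,4]\big),\qquad U_q=V\cup_{L\times\{*\}}\big(L\times\A\big).
\]
These are cube complexes, since each cube of $L\times[0,4]$ or $L\times\A$ meets the glued copy of $L$ in at most one closed face. We embed $\partial T_q$ as $L\times\{0\}$ and $\partial U_q$ as $V$. The map $f\colon T_q\to U_q$ is the identity on $V$ and $\id\times a$ on $L\times[0,4]$. It extends $f\colon L\to V$ because $a(0)=*$.

We obtain compatible combinatorial maps $f\colon T(D)\to U(D)$ for all down-closed $D$. Since $T_q$ and $U_q$ depend only on $P_{\le q}$ with its supports, all of this is natural in morphisms of supported posets.
\end{constr}

\begin{prop}\label{prop:isometry}
For every finite down-closed $D\subset P$, the map $f\colon T(D)\to U(D)$ is a local isometry, and both systems satisfy the hypothesis of Lemma~\ref{lem:system} on $D$.
\end{prop}
\begin{proof}
We induct on the size of $D$, the empty case being trivial. For each $p\in D$, the induction hypothesis for $P_{<p}$ shows that $\partial T_p\to\partial U_p$ is a local isometry. By Lemma~\ref{lem:glue}, $T_p$ and $U_p$ are NPC and $\partial U_p$ is locally convex. So is $\partial T_p$, being the free end of a cylinder. Thus Lemma~\ref{lem:system} applies to both systems on $D$.

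Let $q\in D$ be maximal, and let $L,V$ be as in Construction~\ref{constr:TU}. Then \eqref{eq:pushout} becomes
\begin{align*}
T(D)&=T(D^-)\cup\big(L\times[0,4]\times T(D_q)\big)\cup\big(V\times T(D_q)\big),\\
U(D)&=U(D^-)\cup_g\big(L\times\A\times U(D_q)\big),
\end{align*}
where $g$ is the local isometry
\[
L\times U(D_q)\xrightarrow{f\times\id}V\times U(D_q)=U(P_{<q}\cup D_q)\subset U(D^-).
\]
By Lemma~\ref{lem:glue}, the edges outside $U(D^-)$ at a vertex $y\in U(D^-)$ are the pairs $(z,e)$ with $g(z)=y$ and $e$ an edge of $\A$ at $*$. Moreover:
\begin{itemize}
\item[$(*)$] The edges of $U(D^-)$ adjacent to $(z,e)$ are the images under $g$ of the edges at $z$. If $z\ne z'$, then $(z,e)$ and $(z',e')$ are not adjacent.
\end{itemize}

\begin{claim}
Let $D'\subset D$ be down-closed and let $d$ be an edge of $T(D)$ at a vertex of $T(D')$. If $f(d)\in U(D')$, then $d\in T(D')$.
\end{claim}
\noindent By removing maximal elements one at a time, it suffices to treat $D'=D^-$. An edge outside $T(D^-)$ at a vertex of $T(D^-)$ has the form $\{v\}\times[0,1]\times\{w\}$, and its image lies outside $U(D^-)$. This proves the claim.

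We now check that $f$ is injective on edges and reflects adjacency at each vertex $x$ of $T(D)$. Let $e_0$ and $e_4$ be the first and last edges of the path $a$.

\emph{Case 1: $x=(v,t,w)$ with $0<t<4$.} Since $a(t)\ne*$, the map on links is that of the local isometry $\id\times a\times f$.

\emph{Case 2: $x\in T(D^-)$.} The composite $T(D^-)\to U(D^-)\to U(D)$ is a local isometry. There is a further edge at $x$ only if $x=(v,w)\in L\times T(D_q)$, and then there is exactly one. It is adjacent to all edges of $L\times T(D_q)$ at $x$, and its image is $((v,fw),e_0)$, which lies outside $U(D^-)$. This gives injectivity.

Let $d$ be an edge of $T(D^-)$ at $x$ whose image is adjacent to $((v,fw),e_0)$. By $(*)$ we have $f(d)\in U(P_{<q}\cup D_q)$, so $d\in T(P_{<q}\cup D_q)$ by the claim. As $L\times T(D_q)$ is a union of components of this complex, it contains $d$, as required.

\emph{Case 3: $x=(u,w)\in V\times T(D_q)$.} The composite $V\times T(D_q)\to V\times U(D_q)\to U(D)$ is a local isometry with image in $U(D^-)$. The further edges at $x$ are the edges $d_v=\{v\}\times[3,4]\times\{w\}$, for vertices $v\in L$ with $f(v)=u$. Their images $((v,fw),e_4)$ lie outside $U(D^-)$, and they are distinct and pairwise non-adjacent by $(*)$.

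Each $d_v$ is adjacent to all edges at $x$ in the direction of $T(D_q)$. An edge $d\times\{w\}$ in the direction of $V$ is adjacent to $d_v$ if and only if $d$ is the image of an edge of $L$ at $v$. By $(*)$, this is also the condition for its image to be adjacent to $f(d_v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
The complex $T(P)$ is NPC by Proposition~\ref{prop:isometry} and Lemma~\ref{lem:system}. We let $\kappa$ send a cube to its carrier. Then (1) is \eqref{eq:product}.

For (2), we first show that $U(D)^H$ is acyclic whenever a group $H$ acts on a finite supported poset $D$. An invariant cube has an invariant carrier. So $U(D)^H$ is built from the point $U_\varnothing$ by attaching $U_\sigma^H$ along $(\partial U_\sigma)^H$ for the non-empty $\sigma\in F(D)^H$, in any order refining $\le$. After geometric realization,
\[
U_\sigma^H/(\partial U_\sigma)^H\cong\bigwedge_{[p]\in\sigma/H}(U_p/\partial U_p)^{H_p}\cong\bigwedge_{[p]\in\sigma/H}\big((\partial T_p)^{H_p}_+\wedge\A\big),
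\]
where the stabilizer $H_p$ acts trivially on $\A$. As $\A$ is acyclic, these quotients have trivial reduced homology, so $U(D)^H$ is acyclic.

Now the comma category of $\kappa^H$ over $\sigma$ is $T_\sigma^H\cong\prod_{[q]\in\sigma/H}T_q^{H_q}$. The mapping cylinder $T_q$ deformation retracts $H_q$-equivariantly onto $U(P_{<q})$. Hence every factor is acyclic, and so is their product.

For (3), let $\lambda(q)$ be the pair consisting of $|q|$ and the cardinality of $P_{\le q}$. The function $\lambda$ separates orthogonal elements as well as distinct comparable ones. We colour $U_q$ recursively, using only colours $(\lambda(p),i)$ with $p\le q$ and $i$ a colour of $\A$.

An edge of a product $U_\sigma$ gets the colour of the corresponding edge of a factor. Since different factors use disjoint sets of colours, this gives a colouring of $V$, and by pullback one of $L$. In $L\times\A$, edges in the direction of $L$ keep their colour. An edge in the direction of $\A$ of colour $i$ gets the colour $(\lambda(q),i)$, which does not occur in $L$. This colours $U_q$, and in the end $U(P)$. The pullback to $T(P)$ is preserved by every automorphism that preserves $\lambda$, which proves (3).
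\end{proof}

\section{A symmetric monoidal Kan--Thurston Theorem}\label{sec:KT}
We now apply Theorem~\ref{thm:T} to categories that are graded by countable sets and carry a strictly commutative sum.

\begin{defi}
Write $\widehat S=S\times\omega$. Let $\BB$ be the groupoid whose objects are the countable sets and whose morphisms $S\to S'$ are the bijections $\widehat S\to\widehat S'$ covering a bijection $S\to S'$. We regard a bijection $\beta\colon S\to S'$ as the morphism $\beta\times\id$.

A \emph{commutative $\BB$-monoid} is a functor $X\colon\BB\to\cat{Cat}$ with $X(\varnothing)=*$, together with functors $+\colon X(S)\times X(S')\to X(S\cup S')$ for disjoint $S,S'$ that are natural and strictly associative, commutative, and unital.
\end{defi}

The factor $\omega$ allows an infinite group to act faithfully on an object of $\BB$ while acting trivially on its underlying set. If a group acts both on $X$ and on $S\in\BB$, we give $X(S)$ the diagonal action.

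\begin{thm}\label{thm:KT}
There is an endofunctor $\bT$ of the category of commutative $\BB$-monoids, with a natural map $\epsilon\colon\bT X\to X$, such that every $\bT X(S)$ is a poset and the following holds whenever a group $H$ acts on $X$ and on $S\in\BB$.
\begin{enumerate}
\item $\epsilon\colon\bT X(S)^H\to X(S)^H$ is a homology isomorphism.
\item If $H$ is hereditarily FA and acts on the underlying set $S$ through a finite quotient, then $\bT X(S)^H\to(\Pi\bT X(S))^H$ and $\bT X(S)^H\to(\Pi\bT X(S))^{hH}$ are weak equivalences.
\end{enumerate}
\end{thm}

To prove this, we subdivide $X$ into supported posets.

\begin{constr}
A \emph{node} in $S$ is a pair $v=(B,n)$ of a non-empty \emph{block} $|v|=B\subset S$ and a \emph{height} $n\in\omega$. Nodes are ordered componentwise. If $t$ is a finite set of nodes and $v\in t$, a \emph{cut} of $v$ is a set of nodes $\le v$ in $t$ whose blocks are pairwise disjoint with union $|v|$.

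A \emph{diagram} in $X$ over $S$ consists of a finite set $t$ of nodes with a greatest element, called the \emph{root}, objects $x_v\in X(|v|)$ for $v\in t$, and morphisms $g_{C,v}\colon\sum_{u\in C}x_u\to x_v$ for all cuts $C$ of all $v\in t$. We require $g_{\{v\},v}=\id$ and
\begin{equation}\label{eq:cuts}
g_{\bigcup_uC_u,\,v}=g_{C,v}\circ\textstyle\sum_{u\in C}g_{C_u,u}
\end{equation}
for any choice of cuts $C_u$ of the nodes $u\in C$.

Let $P(S)$ be the set of diagrams. We put $p\le q$ if $p$ is the restriction of $q$ to a subset of its nodes, and we let $|p|$ be the block of the root. This is a supported poset over $S$. It is functorial in $S\in\BB$ and in $X$, because $P(S)_{\le q}$ depends only on the set of nodes of $q$.

Let $Q(S)\subset(F(P(S)),\preceq)$ be the union of components given by $|\sigma|=S$. We define $r\colon Q(S)\to X(S)$ by sending $\sigma$ to the sum of the objects at the roots of its members. If $\sigma\preceq\tau$ and $q\in\tau$, then the roots of the members of $\sigma$ below $q$ form a cut of the root of $q$. We let $r(\sigma\preceq\tau)$ be the sum over $q$ of the corresponding morphisms. By \eqref{eq:cuts}, $r$ is a functor. It is natural in $S$ and $X$, and it takes disjoint unions to sums.
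\end{constr}

\begin{lemma}\label{lem:subdivision}
If $H$ acts on $X$ and $S$, then $r^H\colon Q(S)^H\to X(S)^H$ is a weak equivalence.
\end{lemma}
\begin{proof}
We may assume $S\ne\varnothing$. Fix $x\in X(S)^H$. The comma category over $x$ is the poset of pairs $(\sigma,g\colon r(\sigma)\to x)$ with $\sigma$ and $g$ fixed by $H$. For $n\in\omega$ it contains the element $b_n$ given by $\id_x$ and the diagram with the single node $(S,n)$ and object $x$.

Suppose all nodes of $\sigma$ have height $<n$. Form the union of the diagrams in $\sigma$, and add a root $(S,n)$ with object $x$. The old nodes acquire no new cuts. Every cut $C$ of the new root, other than the trivial one, is uniquely a union of cuts $C_p$ of the roots $v_p$ of the diagrams $p\in\sigma$. We assign to it the morphism $g\circ\sum_pg_{C_p,v_p}$. This gives an $H$-fixed diagram, which together with $\id_x$ defines an element $c_n(\sigma,g)$ of the comma category.

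By \eqref{eq:cuts}, $c_n$ is monotone, and by construction $(\sigma,g)\le c_n(\sigma,g)\ge b_n$. So the inclusion of the subposet with heights $<n$ is null-homotopic. These subposets exhaust the comma category, which is therefore weakly contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KT}]
Let $\bT X(S)=\kappa^{-1}(Q(S))$, which is a union of components of $T(P(S))$, and let $\epsilon=r\circ\kappa$. For disjoint $S$ and $S'$, the posets $P(S)$ and $P(S')$ are mutually orthogonal down-closed subsets of $P(S\cup S')$. So Theorem~\ref{thm:T}-(1) makes $\bT X$ a commutative $\BB$-monoid and $\epsilon$ a morphism, naturally in $X$.

Part (1) follows from Theorem~\ref{thm:T}-(2) and Lemma~\ref{lem:subdivision}. In part (2), the kernel $H_0$ of the action on the set $S$ has finite index, so it is finitely generated and has property FA. It preserves a colouring by Theorem~\ref{thm:T}-(3), and Proposition~\ref{prop:fixed} applies.
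\end{proof}

\section{The $K$-theory of groupoids as a quasi-localization}\label{sec:main}
It remains to pass between $\BB$-monoids and the inputs of $K$-theory. If $\cB$ is a groupoid with a functor to $\BB$ and $Y$ is a commutative $\BB$-monoid, we write $\Gr_\cB Y$ for the Grothendieck construction. Its objects are pairs $(S\in\cB,\ y\in Y(S))$, and its morphisms are pairs $(\beta\colon S\to S',\ g\colon\beta_*y\to y')$. We will use that the fibres of a Grothendieck construction over a groupoid are also its homotopy fibres.

The functor $S\mapsto\omega\times S$ on $\BB$ is symmetric monoidal for disjoint union. Shifting the first coordinate gives a natural monoidal isomorphism
\begin{equation}\label{eq:swindle}
S\amalg(\omega\times S)\cong\omega\times S.
\end{equation}
By the Eilenberg swindle, $K$-theory vanishes for every symmetric monoidal subgroupoid of $\Fun(BH,\BB)$ to which this functor and isomorphism restrict.

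\subsection{Permutative categories}
To use Theorem~\ref{thm:KT}-(2) for infinite groups, we need a base groupoid that admits the swindle but few group actions. We use a variant of the piecewise isometry groups of Bieri and Sach \cite{bs}.

\begin{constr}
Let $S=\omega^{n_1}\amalg\dots\amalg\omega^{n_m}$. A \emph{$k$-orthant} in $S$ is a map
\[
o\colon\omega^k\to\omega^{n_i}\subset S,\qquad x\mapsto c+x_1e_{j_1}+\dots+x_ke_{j_k},
\]
where the $e_j$ are the standard basis vectors and $j_1<\dots<j_k$. We identify it with its image, a product of points and rays. The intersection of two orthants is an orthant or empty.

A bijection $\beta\colon S\to S'$ of such sets is a \emph{piecewise translation} if $S$ is a finite union of orthants $o$ for which $\beta\circ o$ is again an orthant. Piecewise translations are closed under inverses and, by intersecting orthants, under composition.

Let $\cB$ have as objects the finite lists $(n_1,\dots,n_m)$ of non-negative integers, regarded as sets in this way. Its morphisms are the morphisms of $\BB$ covering piecewise translations. It is a permutative groupoid under concatenation. The functor $\omega\times-$ and the isomorphism \eqref{eq:swindle} restrict to $\cB$, so $K(\Fun(BH,\cB))\simeq0$ for every group $H$.
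\end{constr}

\begin{lemma}\label{lem:finite}
Every action of a hereditarily FA group $H$ on $S$ by piecewise translations factors through a finite quotient.
\end{lemma}
\begin{proof}
Suppose that $H$ acts trivially outside a finite union $W$ of orthants of dimension $\le k$. Initially we may take $W=S$. We find a finite index subgroup for which the same holds with $k-1$ in place of $k$. Iterating until $W$ is empty proves the lemma.

Say that two $k$-orthants have the same \emph{germ} if their intersection is a $k$-orthant. For each $k$-orthant $o$ and piecewise translation $\beta$, the map $\beta\circ o(c+-)$ is an orthant once all coordinates of $c$ are large. So $H$ acts on the set of germs. Apart from the germs of the finitely many given $k$-orthants of $W$, every germ has a representative disjoint from $W$ and is therefore fixed. Hence a finite index subgroup $H'$ fixes all germs.

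Let $o$ be one of the given $k$-orthants. For $h\in H'$ there is a unique $\tau(h)\in\ZZ^k$ with $h.o(x)=o(x+\tau(h))$ for all large $x$. The map $\tau$ is a homomorphism. It vanishes because $H'$ has property FA, and so has no quotient $\ZZ$. As $H'$ is finitely generated, it fixes $o(c+\omega^k)$ pointwise for some $c$. The rest of $o$ is a finite union of orthants of dimension $<k$, as required.
\end{proof}

\begin{constr}
Let $\C$ be a small permutative category and $I$ a non-empty set. Let $\C\langle I\rangle$ have as objects the families $x=(x_i)_{i\in I}$ of objects of $\C$ that are almost all equal to the unit. Each total order $w$ on $I$ gives a tensor product $\bigotimes^wx$, and the symmetry identifies these canonically. A morphism $x\to y$ is a compatible family of morphisms $\bigotimes^wx\to\bigotimes^wy$.

Union of families and the tensor product of morphisms define a strictly associative and commutative sum $\C\langle I\rangle\times\C\langle I'\rangle\to\C\langle I\cup I'\rangle$ for disjoint $I,I'$. This is a coordinate-free form of the construction $\Phi$ of \cite[Construction~11.1]{schwede}.

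Let $\Ord(I)$ be the set of well-orders on $I$; the permutation group of $I$ acts freely on it. We define a commutative $\BB$-monoid $X=X_\C$ on non-empty sets by
\[
X(S)=\Fun\big(E\Ord(\widehat S),\C\langle\widehat S\rangle\big),\qquad(x+y)(w)=x(w|_{\widehat S})+y(w|_{\widehat S'}).
\]
Each $x\in X(S)$ determines a functor $\bar x\colon E\Ord(\widehat S)\to\C$ with $\bar x(w)=\bigotimes^wx(w)$.

For $S\in\cB$, let $\ell_S$ be the lexicographic well-order of $\widehat S$. We define $e\colon\Gr_\cB X\to\C$ by $e(S,x)=\bar x(\ell_S)$, which we interpret as the unit if $S=\varnothing$. A morphism $(\beta,g)$ is sent to
\[
\bar x(\ell_S)=\overline{\beta_*x}(\beta_*\ell_S)\cong\overline{\beta_*x}(\ell_{S'})\xrightarrow{\ \bar g\ }\bar x'(\ell_{S'}).
\]
For any commutative $\BB$-monoid $Y$, concatenation and the sum make $\Gr_\cB Y$ permutative. The functor $e$ is strict monoidal because $\ell_{S\amalg S'}$ is the concatenation of $\ell_S$ and $\ell_{S'}$. It is symmetric because interchanging the two summands induces the symmetry of $\C$. Moreover, $e$ is natural in $\C$, and it restricts to an equivalence $X(S)\to\C$ for every $S\ne\varnothing$.
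\end{constr}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $X=X_\C$, and put $\cT\C=\Gr_\cB\bT X$ and $\cG\C=\Gr_\cB\Pi\bT X$. The latter is a permutative groupoid. Let $\gamma$ be induced by the localization functors, and let $\epsilon$ be the composite $\Gr_\cB\bT X\to\Gr_\cB X\to\C$. If $\C$ is a groupoid, then so is each $X(S)$. In this case $\bT X\to X$ factors uniquely through $\Pi\bT X$, which gives the natural factorization of $\epsilon$.

Now let a hereditarily FA group $H$ act on $\C$. For any commutative $\BB$-monoid $Y$ with $H$-action, $(\Gr_\cB Y)^{hH}$ is the Grothendieck construction of $S\mapsto Y(S)^{hH}$ over $\Fun(BH,\cB)$. Since $\bT X(S)$ is a poset, its homotopy fixed points agree with its fixed points. By Lemma~\ref{lem:finite} and Theorem~\ref{thm:KT}-(2), $\gamma^{hH}$ is a weak equivalence on all fibres, hence a weak equivalence.

To treat $\epsilon^{hH}$, we apply Lemma~\ref{lem:ideal} to
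\[
(\cT\C)^{hH}\to\Fun(BH,\cB)\times\C^{hH}.
\]
Let $J$ consist of the non-empty $S$ for which $H$ acts faithfully on $\widehat S$. This is an ideal, and it is non-empty because the countable group $H$ acts faithfully on $\omega$. On the fibre over $S\in J$, the map $\epsilon^{hH}$ is the composite
\[
\bT X(S)^H\to X(S)^H\to X(S)^{hH}\to\C^{hH}.
\]
The first map is a homology isomorphism by Theorem~\ref{thm:KT}-(1). As $H$ acts freely on $\Ord(\widehat S)$, the projection $EH\times E\Ord(\widehat S)\to E\Ord(\widehat S)$ has an equivariant inverse up to equivariant isomorphism. So the second map is an equivalence of categories. The third is one as well: the equivariant functor $\Gr_\cB X\to\cB\times\C$ is an equivalence over the non-empty objects of $\cB$, and categorical homotopy fixed points preserve equivalences. Thus $K(\epsilon^{hH})$ is an equivalence.
\end{proof}

\subsection{Parsummable categories}
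Here the relevant fixed points are the strict ones, so we give a separate construction.

\begin{thm}\label{thm:parsum}
For every parsummable category $\C$ there is a natural zig-zag
\[
\C\xrightarrow{\ j\ }\C'\xleftarrow{\ \epsilon\ }\cT'\C\xrightarrow{\ \gamma\ }\cG'\C
\]
of parsummable categories in which $\cG'\C$ is a groupoid. If $G$ acts on $\C$, then $\Kgl$ sends all three maps to $G$-global weak equivalences. If $\C$ is a groupoid, then so is $\C'$, and $\epsilon$ factors naturally through $\gamma$.
\end{thm}
\begin{proof}
\emph{Step 1: reparametrization.} Choose a bijection with $\omega$ for every countably infinite set $I$, taking the identity for $I=\omega$, and put $\C[I]=\C$. Injections $u,v\colon I\to I'$ then give functors $u_*,v_*\colon\C[I]\to\C[I']$ and an isomorphism $[v,u]$ between them. Supports become finite subsets of $I$.

Let $H$ be finite and $\phi\colon H\to G$. An equivariant injection $u\colon I\to I'$ of complete universes induces an equivalence
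\begin{equation}\label{eq:universe}
u_*\colon\C[I]^\phi\xrightarrow{\ \simeq\ }\C[I']^\phi.
\end{equation}
Indeed, there is an equivariant injection $v\colon I'\to I$, and the isomorphisms $[vu,1]$ and $[uv,1]$ are equivariant.

Let $\C'=\C[\omega^3]$, with $E\cM$ acting through the first coordinate. The support of an object for this action is the projection of its support in $\omega^3$. So the sum of $\C$ makes $\C'$ parsummable. The injection $n\mapsto(n,0,0)$ induces a morphism $j\colon\C\to\C'$.

\emph{Step 2: the zig-zag.} Let $\cB'$ have as objects the finite subsets $A\subset\omega$, and as morphisms $A\to A'$ all morphisms $A\times\omega\to A'\times\omega$ in $\BB$. Each $u\in\cM$ gives an isomorphism $u_A\colon A\to u(A)$ in $\cB'$ by acting on the first coordinate. For a commutative $\BB$-monoid $Y$, we let $E\cM$ act on $\Gr_{\cB'}Y$ by
\[
u_*(A,y)=(u(A),(u_A)_*y),\qquad[u,1]_{(A,y)}=(u_A,\id),
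\]
where $u_*$ acts on morphisms by conjugation with $[u,1]$. The support of $(A,y)$ is $A$. Disjoint union and the sum of $Y$ make $\Gr_{\cB'}Y$ a parsummable category.

Define a commutative $\BB$-monoid $X$ by $X(S)=\C[\widehat S]$ for $S\ne\varnothing$. Its sum pushes both summands forward to $\C[\widehat S\cup\widehat S']$ and adds them there. Writing $i_A\colon A\times\omega^2\to\omega^3$ for the inclusion, define $e\colon\Gr_{\cB'}X\to\C'$ by $e(\varnothing,*)=0$ and
\[
e(A,x)=(i_A)_*x,\qquad e(\beta,g)=(i_{A'})_*(g)\circ[i_{A'}\beta,i_A]_x.
\]
This is a functor by naturality of the isomorphisms $[v,u]$. It commutes with $u_*$ on objects and preserves the isomorphisms $[u,1]$, so it is $E\cM$-equivariant. It preserves sums because the sum of $\C$ is $E\cM$-equivariant.

We put $\cT'\C=\Gr_{\cB'}\bT X$ and $\cG'\C=\Gr_{\cB'}\Pi\bT X$, and we define $\epsilon$ and $\gamma$ as before. The assertions about groupoids follow as in the proof of Theorem~\ref{thm:C}.

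\emph{Step 3: fixed points.} We verify the hypothesis of Lemma~\ref{lem:detect}. Let $H\subset\cM$ be universal and $\phi\colon H\to G$. The functor $j^\phi$ is an equivalence by \eqref{eq:universe}.

The groupoid $(\cB')^H$ consists of the finite $H$-subsets $A\subset\omega$ and the equivariant morphisms. The category $(\Gr_{\cB'}Y)^\phi$ is the Grothendieck construction of $A\mapsto Y(A\times\omega)^H$ over it, where $H$ acts on $Y$ through $\phi$. Hence $\gamma^\phi$ is a weak equivalence by Theorem~\ref{thm:KT}-(2).

Finally, we apply Lemma~\ref{lem:ideal} to $(\cT'\C)^\phi\to(\cB')^H\times(\C')^\phi$. The groupoid $(\cB')^H$ is equivalent to the full subgroupoid of $\Fun(BH,\BB)$ of objects isomorphic to $A\times\omega$ for a finite $H$-set $A$, and the sum corresponds to disjoint union. So the two have isomorphic Pontryagin rings. The swindle applies to the latter groupoid, whence $K((\cB')^H)\simeq0$ by the Group Completion Theorem.

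Let $J$ be the ideal of those $A$ for which $A\times\omega$ is a complete universe. It is non-empty as $H$ is universal. On the fibre over $A\in J$, the map $\epsilon^\phi$ is the composite
\[
\bT X(A\times\omega)^H\to\C[A\times\omega^2]^\phi\to\C[\omega^3]^\phi.
\]
This is a homology isomorphism by Theorem~\ref{thm:KT}-(1) and \eqref{eq:universe}. So $K(\epsilon^\phi)$ is an equivalence.
\end{proof}

\subsection{Proofs of the main theorems}
Functors of relative categories that are mutually inverse up to natural zig-zags of weak equivalences induce equivalences of quasi-localizations \cite[Corollary~A.1.14]{lenz}. We apply this to the inclusions of groupoids.

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
By naturality, the constructions above pass to objects with $G$-action. Equip $\Gcat{PermCat}$ and $\Gcat{PermGpd}$ with the class $W$ of maps inverted by $\Kgl$. By Theorem~\ref{thm:C} and Lemma~\ref{lem:detect}, the natural maps $\C\gets\cT\C\to\cG\C$ lie in $W$. In particular, $\cG$ preserves $W$. If $\C$ is a groupoid, then the natural map of groupoids $\cG\C\to\C$ lies in $W$ by $2$-out-of-$3$.

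Thus $\cG$ is homotopy inverse to $\Gcat{PermGpd}\hookrightarrow\Gcat{PermCat}$. By Theorem~\ref{thm:lenz}-(1), $\Kgl$ restricts to a quasi-localization on $\Gcat{PermGpd}$. Being a groupoid is invariant under equivalences of categories, so the inverse and the zig-zags of Theorem~\ref{thm:lenz}-(3) restrict to groupoids. This gives the statement for $\Gcat{SymMonGpd}$.

In the same way, Theorem~\ref{thm:parsum} shows that $\cG'$ is homotopy inverse to the inclusion $\Gcat{ParSumGpd}\hookrightarrow\Gcat{ParSumCat}$; on groupoids we use the zig-zag $\C\to\C'\gets\cG'\C$. This completes the proof of Theorem~\ref{thm:A}.

If $G$ is finite, then $\mathbf K_G$ inverts $W$ by Theorem~\ref{thm:lenz}-(2). So the first two paragraphs also apply to the class of maps inverted by $\mathbf K_G$, and Theorem~\ref{thm:B} follows from Theorem~\ref{thm:lenz}-(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
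If $\ZZ\notin\cF$, then $\cF$ consists of finitely generated torsion groups, which are hereditarily FA. By Theorem~\ref{thm:C}, $\epsilon$ and $\gamma$ are $\cF$-equivalences, and (2) follows as in the previous proof. The implication $(2)\Rightarrow(3)$ is clear.

For $(3)\Rightarrow(1)$, assume $\ZZ\in\cF$, so that also $1\in\cF$. Consider the following property of a permutative $G$-category $\C$:
\begin{itemize}
\item[$(\dagger)$] The forgetful map $K_0(\Fun(B\ZZ,\C))\to K_0(\C)$ is injective, and $K_1(\C)\ne0$.
\end{itemize}
Using the trivial homomorphisms from $\ZZ$ and $1$ to $G$, we see that $(\dagger)$ is invariant under $\cF$-equivalences.

Regard the commutative monoid $(\omega,+)$ as a permutative category with one object and trivial $G$-action. It has no non-trivial automorphisms, so the forgetful functor is an isomorphism. Its nerve is a circle, so $K_1\cong\ZZ$. Hence it satisfies $(\dagger)$.

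On the other hand, let $\C$ be a groupoid. Sending an object with an automorphism $(x,\alpha)$ to the class of the loop $\alpha$ defines a homomorphism $K_0(\Fun(B\ZZ,\C))\to K_1(\C)$. Every class in the first homology of a component of $\C$ is represented by an automorphism, so this homomorphism is surjective by the Group Completion Theorem. If the forgetful map is injective, then $[x,\alpha]=[x,\id]$ for all $\alpha$, and therefore $K_1(\C)=0$. So no groupoid satisfies $(\dagger)$, and (3) fails.
\end{proof}

\end{document}
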